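\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[DIV=14]{typearea}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,paralist,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\nh}{\mathcal{N}}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\title{Heterogeneous Ordinal Hegselmann-Krause Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hegselmann-Krause systems with median and other ordinal aggregation when every agent has an individual bound. The bound can limit whom the agent influences or whom the agent trusts. With averaging, both models were recently shown not to converge. With the median, we show that they behave in opposite ways.

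For heterogeneous influence, synchronous dynamics reach an equilibrium within $n-1$ steps, whatever the bounds are. This holds for all $1$-Lipschitz ordinal rules, and for the medoid in every metric space. Asynchronous dynamics on the line converge almost surely under random activation.

For heterogeneous confidence, the convergence guarantees of the median are lost under arbitrarily small perturbations of the bounds. For every $\eta>0$, deciding whether synchronous dynamics converge is \PSPACE-complete even if all bounds lie in $[1-\eta,1+\eta]$. In this regime, convergence can fail or take $2^{n^{\Omega(1)}}$ steps, and asynchronous dynamics can cycle. With unrestricted positive bounds, there is a system in which no order of updates leads to an equilibrium.
\end{abstract}

\section{Introduction}

Bounded-confidence models describe societies in which people react only to opinions close to their own. In the Hegselmann-Krause system (HKS)~\cite{HK}, each of $n$ agents repeatedly moves to the average of the opinions within a common distance of its own. Real populations have no such common distance. Some people are more open-minded than others, and some reach a wider audience. These two kinds of heterogeneity lead to the \emph{bounded-confidence} and the \emph{bounded-influence} model with individual bounds~\cite{Lorenz,MB}. Both were long conjectured to converge, and both conjectures were refuted in October 2026~\cite{ET,HOW2}.

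A second line of research replaces the average by the median, which is better supported as a model of individual behavior~\cite{Mei22}. Hoefer, Koglin, Lindner, and Schramek~\cite{HKLS} recently proved that the median has excellent convergence properties in a HKS with a common bound. Synchronous dynamics stop after at most $n-1$ steps, and asynchronous dynamics stop after $O(n^3)$ updates in any order. Such guarantees have predictive value only if they survive differences between the agents. We therefore ask whether the median provides the stability under heterogeneity that the average lacks.

\paragraph{Contribution and Outline.}
We answer this question for both models. Definitions are given in Section~\ref{sec:model}.

For heterogeneous influence the answer is positive (Section~\ref{sec:influence}). With arbitrary bounds and any $1$-Lipschitz ordinal rule, every synchronous step eliminates an opinion until an equilibrium is reached. The homogeneous result in~\cite{HKLS} rests on preservation of the order of agents. Our proof does not use this property. The asynchronous system is weakly acyclic, and the synchronous bound extends to medoids in arbitrary metric spaces.

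Our main result is the negative answer for heterogeneous confidence (Section~\ref{sec:confidence}). For every $\eta>0$, median systems on the line with all bounds in $[1-\eta,1+\eta]$ can simulate arbitrary Boolean networks. Deciding their convergence is \PSPACE-complete, whereas for $\eta=0$ every system converges in linear time. Hence, unless $\textsf{P}=\PSPACE$, no efficiently checkable condition characterizes the convergent systems, even among those that are almost homogeneous. Non-convergence persists under small perturbations of all opinions and bounds. For asynchronous dynamics, nearly equal bounds already rule out a potential function. With unrestricted bounds, even weak acyclicity fails, so random activation may never reach an equilibrium. In contrast, the one-sided \textsf{$k$-large} rules converge for all confidence bounds and all update orders.

Hegarty, Ognissanti, and Wedin~\cite{HOW2} ask whether the two heterogeneous models differ in any essential way with regard to convergence. Their question concerns averaging. For the median, our results exhibit such a difference: one model always stops in linear time, and the other is \PSPACE-complete.

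\paragraph{Related Work.}
With a common bound, averaging terminates in $O(n^3)$ steps on the line~\cite{BBCN} and in $O(n^4)$ steps in Euclidean space~\cite{Martinsson}. It still converges if some agents are closed-minded and all others share one bound~\cite{CW}. Mirtabatabaei and Bullo~\cite{MB} conjectured convergence for both heterogeneous models. After Hegarty et al.~\cite{HOW1} refuted several auxiliary conjectures, Etesami and Touri~\cite{ET} found a periodic orbit for heterogeneous confidence, and Hegarty et al.~\cite{HOW2} found one for heterogeneous influence. Proskurnikov and Zabarianska~\cite{PZ} constructed orbits of every period in non-Euclidean spaces of dimension at least three. The confidence examples in~\cite{ET,PZ} use anchors that stay in place because their bounds are much smaller than those of the moving agents. We use such anchors in Theorem~\ref{thm:async}. Avoiding them is one of the main difficulties in Theorem~\ref{thm:main}.

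On a fixed directed network, weighted-median dynamics converge almost surely under random activation~\cite{Mei24}. Deciding convergence of synchronous majority dynamics on such networks is \PSPACE-complete~\cite{CLPT}; see~\cite{GMST} for related results on majority automata. Like these hardness results, ours simulates Boolean circuits. In our setting, however, there is no network to design. Every agent sees an entire interval of the line, and all these intervals have almost the same length. To the best of our knowledge, there are no earlier convergence or hardness results for ordinal HKS with heterogeneous bounds.

\section{Model and Notation}\label{sec:model}

\paragraph{Heterogeneous Systems.}
Each agent $i\in[n]$ has a fixed \emph{bound} $r_i>0$ and, at time $t$, an opinion $x_t(i)\in\mathbb R$. Its neighborhood is
\[
\nh_t(i)=\{j: |x_t(i)-x_t(j)|\le r_i\}
\qquad\text{or}\qquad
\nh_t(i)=\{j: |x_t(i)-x_t(j)|\le r_j\}.
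\]
We call the system a \emph{confidence HKS} in the first case and an \emph{influence HKS} in the second. The \emph{target} of $i$ is the aggregate of the multiset of opinions of its neighbors, which include $i$. An agent is \emph{stable} if it holds its target, and a state in which all agents are stable is an \emph{equilibrium}.

In a \emph{step}, a non-empty set of unstable agents move to their targets. This set consists of all unstable agents in \emph{synchronous} dynamics and of a single agent in \emph{asynchronous} dynamics. A system is \emph{weakly acyclic} if from every state some asynchronous sequence leads to an equilibrium.

\paragraph{Aggregation Functions.}
We follow the terminology of~\cite{HKLS}. An \emph{ordinal} rule selects the $f(m)$-th largest of $m$ opinions, where $1\le f(m)\le m$. It is \emph{$1$-Lipschitz} if both $f(m)$ and $m-f(m)$ are non-decreasing. Examples are the \textsf{$k$-large} rule with $f(m)=\min\{k,m\}$ and the \emph{median} with $f(m)=\lceil (m+1)/2\rceil$. This is the lower median. Results for the upper median and for \textsf{$k$-small} rules follow by reflecting the line.

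Ordinal rules never create new opinions. If $\ell\le n$ is the number of distinct initial opinions, then at most $\ell^n$ states can occur. Consequently, the opinions converge if and only if an equilibrium is reached.

\paragraph{Balance.}
The \emph{balance} of an agent at $y\in\mathbb R$ is the number of its neighbors with opinion greater than $y$ minus the number with opinion at most $y$. Under the median rule,
\begin{equation}\label{eq:balance}
\text{the target is greater than $y$}\iff\text{the balance at $y$ is positive.}
\end{equation}

\section{Heterogeneous Influence}\label{sec:influence}

In an influence HKS, agents with the same opinion have the same neighborhood. We exploit this to show that opinions vanish.

\begin{theorem}\label{thm:influence}
Consider an influence HKS with arbitrary bounds and a $1$-Lipschitz ordinal rule.
\begin{compactenum}
\item Synchronous dynamics reach an equilibrium in at most $\ell-1$ steps.
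\item From every state, some sequence of at most $(n-1)(\ell-1)$ asynchronous steps reaches an equilibrium. In particular, uniform random activation converges almost surely.
\end{compactenum}
\end{theorem}

The key is that two groups of agents cannot jump past each other. For an occupied opinion $u$, let $\varphi(u)$ be the common target of the agents at $u$, and let $m_u$ be the size of their neighborhood.

\begin{lemma}\label{lem:swap}
There are no occupied opinions $u<v$ with $\varphi(u)\ge v$ and $\varphi(v)\le u$.
\end{lemma}

\begin{proof}
Suppose there are. At least $f(m_u)$ neighbors of $u$ have an opinion of at least $\varphi(u)\ge v$. The points influenced by such an agent form an interval that contains $u$ and its own opinion, and hence $v$. All these agents are therefore neighbors of $v$ with an opinion greater than $\varphi(v)$. Thus $f(m_u)\le f(m_v)-1$, which implies $m_u<m_v$.

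Similarly, at least $m_v-f(m_v)+1$ neighbors of $v$ have an opinion of at most $\varphi(v)\le u$. They are neighbors of $u$ with an opinion less than $\varphi(u)$. Thus $m_v-f(m_v)+1\le m_u-f(m_u)$, which implies $m_v<m_u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:influence}]
Suppose no opinion vanishes in some synchronous step. Then $\varphi$ is a permutation of the occupied opinions other than the identity. Let $w$ be the smallest opinion with $\varphi(w)\ne w$, and let $v=\varphi^{-1}(w)>w$. The permutation maps $v$ below $v$, so it maps some $u<v$ to $\varphi(u)\ge v$. By the choice of $w$, we have $\varphi(v)=w\le u$. This contradicts Lemma~\ref{lem:swap} and proves the first statement.

For the second statement we use the phases of~\cite[Theorem~1]{HKLS}. Suppose $\varphi(u)>u$, so that at least $f(m_u)$ neighbors of $u$ lie above $u$. Activate one agent at $u$. Afterwards it is either a neighbor above $u$ or no neighbor of $u$ at all. Since $f$ is non-decreasing, the agents remaining at $u$ still have a target above $u$ in both cases. The case $\varphi(u)<u$ is symmetric, since $m-f(m)$ is non-decreasing. Hence, any unstable opinion can be vacated in at most $n-1$ steps, and this happens at most $\ell-1$ times. Almost sure convergence follows because the state space is finite.
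\end{proof}

The synchronous bound is attained already with a common bound~\cite{HKLS}. Its proof treats each step separately, so the influence of an agent may even be an arbitrary interval around its opinion that changes over time.

\paragraph{Metric Spaces.}
Now let the opinions lie in any metric space with distance $d$, and define influence neighborhoods using $d$. Under the \emph{medoid} rule, agent $i$ selects an opinion $y$ of a neighbor that minimizes $\sum_{j\in\nh_t(i)}d(y,x_t(j))$. It keeps its own opinion whenever this is a minimizer. The next proof combines the descent argument for medoid shift~\cite{SKK} with the idea of a vanishing group, which also appears in~\cite{FGKT}.

\begin{proposition}
In every metric space, synchronous medoid dynamics with arbitrary influence bounds reach an equilibrium in at most $\ell-1$ steps.
\end{proposition}

\begin{proof}
Fix a step and let $g(y)=\sum_{j}\min\{r_j,d(y,x_t(j))\}$. If an agent with neighborhood $\nh$ moves from $u$ to $w$, then
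\[
g(w)\le\sum_{j\in\nh}d(w,x_t(j))+\sum_{j\notin\nh}r_j<\sum_{j\in\nh}d(u,x_t(j))+\sum_{j\notin\nh}r_j=g(u).
\]
Consider an unstable opinion with the largest value of $g$. All its agents leave and no agent enters, so it vanishes.
\end{proof}

\section{Heterogeneous Confidence}\label{sec:confidence}

We now turn to our main results. Inputs to decision problems are lists of rational opinions and bounds.

\begin{theorem}\label{thm:main}
Fix any rational $\eta>0$, and consider median confidence HKS in which all bounds lie in $[1-\eta,1+\eta]$.
\begin{compactenum}
\item Deciding whether synchronous dynamics reach an equilibrium is \PSPACE-complete.
\item There are systems in which synchronous dynamics never reach an equilibrium, and systems in which they do so only after $2^{n^{\Omega(1)}}$ steps.
\item There are systems in which asynchronous dynamics can cycle.
\end{compactenum}
\end{theorem}

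\begin{theorem}\label{thm:async}
There is a median confidence HKS with positive bounds in which no sequence of steps leads from the initial state to an equilibrium.
\end{theorem}

We first give some intuition. An agent notices when others enter or leave its neighborhood, and with individual bounds this can serve as a one-way signal. Such signals fade in two respects. To move a group of $u$ identical agents back and forth, more than $2u$ agents have to enter and leave. Moreover, the neighborhood moves with the group, so the signaling agents have to travel farther than the group does. A similar comparison of distances is used in~\cite{ET} to exclude period two for averaging.

Our central gadget, the \emph{ladder}, restores both quantities. Its agents move one after another, and each travels in two hops. The intermediate opinion must stay occupied while many agents pass through it. With nearly equal bounds, its occupants see the traffic and would be dragged along. We cancel this pull by matching traffic at the boundary of their neighborhood.

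\subsection{Layouts}

We describe our systems in local terms and then place them on the line. A \emph{layout} is a finite collection of \emph{slots}. A slot has a set of \emph{sites}, which are integers in $[-11,11]$, and it contains agents that occupy these sites. A slot without sites is \emph{empty}. Some agents may be declared \emph{frozen}, and all others are partitioned into \emph{types}.

A type $c$ has a \emph{home} slot that contains its agents, two other slots called its \emph{ports}, an integer \emph{shift} $s_c$ with $|s_c|\le4$, and an integer \emph{bias} $h_c$. An agent of type $c$ at site $x$ has an \emph{edge} at $x+s_c$ in the first port and at $x-s_c$ in the second. We require that edges never fall on sites. Let $L_c(x)$ be the total number of agents in the two ports that lie to the left of the respective edge. Let $N(y)$ be the number of agents in the home slot that lie strictly to the right of $y$. The \emph{score} of the agent at $y\in[-12,12]$ is
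\begin{equation}\label{eq:score}
J_c(y\mid x)=h_c+2N(y)+L_c(x).
\end{equation}
We impose two structural conditions.
\begin{compactenum}
\item[(L1)] Some slots are \emph{roots}. Every other slot is \emph{private}: it is a port of exactly one type, whose home is called its parent. The parent relation forms a forest of depth at most $4$ with these roots.
\item[(L2)] The ports of a type are either two private slots, or a root and an empty private slot. A type of the latter kind has a private home, and no slot is home to two such types.
\end{compactenum}
The layout is \emph{layered} if no agent is frozen and the slots are assigned to layers such that every type has its home in a layer $j\in\{-1,0,1\}$ and its ports in layers $j-1$ and $j+1$.

\begin{lemma}\label{lem:realize}
Given a layout with biases in unary, one can compute in polynomial time a median confidence HKS that consists of the agents of the layout and additional background agents, and in which the slots are disjoint scaled copies of $[-12,12]$. It has the following properties whenever the background and frozen agents hold their initial opinions and all other agents occupy sites of their homes.
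\begin{compactenum}
\item All background and frozen agents are stable.
\item The balance of every other agent at a point of its home equals its score.
\end{compactenum}
If the layout is layered, all bounds lie in $[1-\eta,1+\eta]$.
\end{lemma}

\begin{proof}
\emph{Indices.} We first give the slots distinct integer indices $g(\sigma)$ such that every type with home $\sigma$ and ports $\sigma_1,\sigma_2$ satisfies
\begin{equation}\label{eq:index}
g(\sigma_1)+g(\sigma_2)=2g(\sigma).
\end{equation}
Introduce a variable $z_\rho$ for each root $\rho$ and set $g(\rho)=z_\rho$. For each type $c$ with two private ports, introduce a variable $d_c$ and give the ports the indices $g(\sigma)\pm d_c$. If a type has a root port $\rho$, give its other port the index $2g(\sigma)-z_\rho$.

These linear forms are pairwise distinct. For a private slot of the first kind, the $d$-variables have coefficients $\pm1$ and describe the path from the root. For one of the second kind, they have twice the coefficients of the parent, which determines the slot by (L2). Suppose there are $Z$ slots, and fix the variables one at a time. Each of the fewer than $Z^2$ differences of forms excludes at most one value for its last variable. Hence, values in $\{1,\dots,Z^2\}$ suffice to make all indices distinct. After adding a constant, we have $0<g(\sigma)<S$ for a power of two $S=2^K=O(Z^2)$.

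\emph{Positions.} Let $\omega=\min\{\eta,1/4\}$. The point with \emph{offset} $w$ in layer $j$ is the real number $j+w\omega/S$. The local point $x$ of slot $\sigma$ is placed at offset $g(\sigma)+x/100$ in the layer of $\sigma$. If the layout is not layered, we use only layer $0$. We put $B$ background agents at each of the offsets $\frac12,\frac32,\dots,S-\frac12$, in layers $-2,\dots,2$ if the layout is layered and in layer $0$ otherwise. The number $B$ is chosen below.

The bound of type $c$ is the distance from the point $x$ of its home to the point $x+s_c$ of its first port. It does not depend on $x$. By~\eqref{eq:index}, the neighborhood of an agent of type $c$ extends exactly from one of its edges to the other. In the layered case, the bound lies in $[1-\omega,1+\omega]$.

Consider the balance of such an agent at a point $y$ of its home. By~\eqref{eq:index}, it sees equally many background agents on both sides of $y$. The home contributes $2N(y)$ up to a constant, and the ports contribute $L_c(x)$ up to a constant. Every other slot lies outside the neighborhood or entirely on one side of $y$, so it contributes a constant. The balance is therefore $h'_c+2N(y)+L_c(x)$ for an integer $h'_c$ with $|h'_c|\le A$, where $A$ is the number of agents in the layout.

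\emph{Biases.} To turn $h'_c$ into $h_c$, pick a private port of $c$. Of the two background opinions adjacent to this port, exactly one lies in the neighborhood of $c$. Transferring $\delta$ background agents between the two changes the balance of $c$ by $\pm\delta$, with the sign of our choice. It changes the balance of the types at home in this port by $\pm2\delta$, and it affects no other type. We can thus correct all types, proceeding from the roots downwards. The depth is at most $4$, so the total number $\Delta$ of transferred agents is polynomial and independent of $B$. We set $B=2A+6\Delta+1$.

\emph{Stability.} If the layout is not layered, give all background and frozen agents the bound $\omega/(200S)$. They see only their own opinion and are stable.

In the layered case we add further background layers. For $i=1,\dots,K$, each of the layers $\pm(2+i)$ has $2^iB$ agents at every offset $2^i(k+\frac12)$, $0\le k<S/2^i$. Then every layer has $SB$ background agents. Each background agent gets one of the two bounds $1\pm\omega/(4S)$.

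Ignore the layout and the transfers for a moment. Consider an opinion at offset $w$ in layer $j$ that is held by $m$ background agents. Let $C_+$ be the number of agents in layer $j+1$ that they see, and let $SB-C_-$ be the number they see in layer $j-1$. The number of neighbors strictly to their right minus the number strictly to their left is
\[
(C_+-wB)+(C_--wB).
\]
Each of the two terms is $0$ if the adjacent layer is finer than layer $j$. It is $\pm m/2$ if that layer is coarser or, for the outermost layers, missing. If the adjacent layer has the same spacing, the term is $\pm m/2$ with a sign determined by our choice of the bound. For $|j|\le1$ the two terms cancel for either choice, and for $|j|=2$ we make the choice for which they cancel. For $|j|\geq 3$ one term is $0$. Thus the difference is at most $m/2$ in absolute value.

The layout and the transfers change this difference by at most $A+2\Delta$, and at least $m-\Delta$ agents hold the opinion. Since $m\ge B$, we have $m/2+A+2\Delta<m-\Delta$. So the opinion is the median of its neighborhood.
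\end{proof}

From now on we argue within layouts. By~\eqref{eq:balance}, if the score of an agent is positive to the left of all sites of its home and non-positive to the right of all of them, then its target is a site of its home. The signs of the scores between the sites tell us which one.

\subsection{Switches and Ladders}

Our slots contain \emph{stones}, which are meant to stay in place, and \emph{movers}. Unless they are frozen, the stones on the leftmost site of a slot form a type with two empty ports. Their score just left of this site is constant, and we choose the bias to make it $1$. Just right of the site it is then negative, so these stones are always stable. The stones on the rightmost site are treated likewise with bias $0$. All shifts are $0$ unless stated otherwise.

\paragraph{Switches.}
A \emph{switch} of size $u$ has a \emph{low} site and, to its right, a \emph{high} site, with $M$ stones on each. It contains $u$ movers, and we write $q$ for the number of them on the high site. The switch is \emph{low} if $q=0$ and \emph{high} if $q=u$. We call $E=h_c+2M+L_c(x)$ the \emph{drive} of a mover at $x$. By~\eqref{eq:score}, its scores to the left of, between, and to the right of the two sites are $E+2M+2u$, $E+2q$, and $E-2M$. Hence,
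\begin{equation}\label{eq:switch}
\text{if $-2M-2u<E\le2M$, the target is high when $E+2q>0$ and low otherwise.}
\end{equation}

\paragraph{Ladders.}
A \emph{ladder} is a root slot with the sites $-8$, $0$, $8$, called bottom, middle, and top. They hold $20$, $3$, and $20$ stones, respectively. The ladder has $V$ movers, each of its own type. Let $n_1$ be the number of movers at the middle or the top, and $n_2$ the number at the top. The ladder is \emph{down} if $n_1=0$ and \emph{up} if $n_2=V$. It is \emph{ordered} if movers $1,\dots,n_2$ are at the top and movers $n_2+1,\dots,n_1$ are at the middle.

Mover $k$ has bias $-2k-49$. Its ports are two private switches, called its \emph{drivers}. Driver $P_k$ has sites $-9,1$, size $5$, and $M=1$. Driver $Q_k$ has sites $-1,9$, size $4$, and $M=2$. Let $a_k$ and $b_k$ be the numbers of movers on the low sites of $P_k$ and $Q_k$.

\begin{lemma}\label{lem:ladder}
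In an ordered ladder, mover $k$ is unstable in exactly the following cases.
\begin{center}
\begin{tabular}{ll}
bottom $\to$ middle: & $k=n_1+1$ and $a_k=5$,\\
middle $\to$ top: & $k=n_2+1\le n_1$ and $a_k+b_k=9$,\\
top $\to$ middle: & $k=n_2$ and $b_k=0$,\\
middle $\to$ bottom: & $k=n_1>n_2$ and $a_k+b_k=0$.
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
We have $L(-8)=1+a_k$, $L(0)=3+a_k+b_k$, and $L(8)=9+b_k$. Moreover, $N(-4)=23+n_1$ and $N(4)=20+n_2$. This yields the following scores.
\begin{center}
\begin{tabular}{lll}
\toprule
position of $k$ & score at $-4$ & score at $4$\\
\midrule
bottom ($k>n_1$) & $2(n_1-k)+a_k-2$ & $2(n_2-k)+a_k-8$\\
middle ($n_2<k\le n_1$) & $2(n_1-k)+a_k+b_k$ & $2(n_2-k)+a_k+b_k-6$\\
top ($k\le n_2$) & $2(n_1-k)+b_k+6$ & $2(n_2-k)+b_k$\\
\bottomrule
\end{tabular}
\end{center}
The score to the left of the bottom is at least $-2k-49+2(43+V)>0$. To the right of the top it is at most $-2k-49+13<0$. The claim now follows from the table, since $0\le a_k\le5$ and $0\le b_k\le4$.
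\end{proof}

\begin{example}
Let $V=3$, and suppose that the ladder is down and all drivers are low. Under synchronous dynamics, $(n_1,n_2)$ runs through $(0,0)$, $(1,0)$, $(2,1)$, $(3,2)$, $(3,3)$. If all drivers then become high, the ladder passes through the same pairs in reverse. Each mover reacts to nine agents that travel a distance of $10$. The ladder as a whole moves $V$ agents over a distance of $16$, and $V$ can be as large as we like. \hfill$\blacksquare$
\end{example}

\paragraph{Wiring.}
Table~\ref{tab:switches} lists all switches that we use. In a shadow, every mover $k\in[V]$ has its own type and its own ports. In all other switches the movers form a single type. A \emph{sensor} has a ladder as its first port, and we say that it \emph{watches} this ladder. Its shift is $\pm4$, chosen so that its edge in the ladder is $-7$ on the low site and $7$ on the high site. Thus, $L$ equals $20+V-n_1$ and $23+V-n_2$ on the two sites.

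Whenever a switch is a port of another switch, its sites enclose those of its parent. We ensure this by using the first pair of sites in the table for descendants of a driver $P_k$ or a shadow, and the second pair for descendants of a driver $Q_k$. Then $L$ equals, up to a constant, the total number $D$ of movers on the low sites of the ports. The biases are chosen to produce the drives in the last column.

\begin{table}[ht]
\centering\small
\begin{tabular}{llccll}
\toprule
switch & sites & $M$ & size & ports & drive $E$\\
\midrule
sensor & $-11,3$ or $-3,11$ & $20$ & $(V-4)/2$ & ladder, empty & $1-n_1$ (low), $4-n_2$ (high)\\
gate & $-10,2$ or $-2,10$ & $20$ & $11$ or $3$ & two sensors & $1+D-23\theta$\\
driver $P_k$ & $-9,1$ & $1$ & $5$ & switch of size $11$, empty & $D-10$\\
driver $Q_k$ & $-1,9$ & $2$ & $4$ & switch of size $11$, empty & $D-10$\\
shadow & $-1,1$ & $20$ & $V$ & gate of size $3$, empty & $D-2k$\\
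\bottomrule
\end{tabular}
\caption{The switches. A gate has a threshold $\theta\in\{1,2\}$. Gates and shadows are used only with $V=50$, so the sensors of a gate have size $23$.}
\label{tab:switches}
\end{table}

\begin{lemma}\label{lem:switches}
Let $V\in\{26,50\}$. The target of every mover in a switch is a site of that switch. Moreover:
\begin{compactenum}
\item If the watched ladder is up (down), all movers of a sensor have the low (high) site as their target. If it is neither up nor down, a low or high sensor is stable.
\item Suppose each sensor of a gate is low or high. If at least $\theta$ of them are low, all movers of the gate have the high site as their target. Otherwise they all have the low site as their target.
\item If the port switch of a driver is low (high), all movers of the driver have the high (low) site as their target.
\item Suppose movers $1,\dots,q$ of a shadow are on the high site. If all its gates are low, only mover $q+1$ is unstable (none if $q=V$). If they are all high, only mover $q$ is unstable (none if $q=0$).
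\end{compactenum}
\end{lemma}

\begin{proof}
The drives of sensors, gates, drivers, and shadows lie in $[1-V,4]$, $[-45,24]$, $[-10,1]$, and $[-2V,1]$, respectively. So~\eqref{eq:switch} applies in each case, and it remains to evaluate $E+2q$.

For a sensor we have $0\le 2q\le V-4$. Thus, $E+2q\le0$ if $n_1=n_2=V$, and $E+2q>0$ if $n_1=n_2=0$. For a low sensor $E+2q=1-n_1$, and for a high sensor $E+2q=V-n_2$. This proves the first statement. For a gate, $E\ge1$ if at least $\theta$ sensors are low, and otherwise $E\le-22\le-2q$. For a driver, $E=1$ if its port is low, and $E=-10\le-2q$ if its port is high. For mover $k$ of a shadow, $E+2q=2(q-k)+D$. This is positive exactly for $k\le q+1$ if $D=3$, and exactly for $k<q$ if $D=0$.
\end{proof}

\subsection{Synchronous Dynamics}

We simulate Boolean networks in the usual dual-rail form. A \emph{network} has variables that come in complementary pairs $v,\bar v$. Each variable $v$ has two inputs $v',v''$, possibly equal, and a threshold $\theta_v\in\{1,2\}$. The variable $\bar v$ has the complementary inputs and the threshold $3-\theta_v$. A state is a $0/1$-assignment $y$ with $y(\bar v)=1-y(v)$. The next state $F(y)$ has $F(y)(v)=1$ if and only if $y(v')+y(v'')\ge\theta_v$. The following lemma is standard, and we include the argument for completeness.

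\begin{lemma}\label{lem:network}
It is \PSPACE-hard to decide whether a network reaches a fixed point from a given state. There are networks that never do, and networks of size polynomial in $s$ that need at least $2^s-1$ steps.
\end{lemma}

\begin{proof}
Let $C:\{0,1\}^s\to\{0,1\}^s$ be given by a circuit. Write it as a dual-rail circuit of binary AND and OR gates with levels $1,\dots,d$, each reading only the previous level. Let level $1$ read its input from level $d$. Initialize level $d$ with a string $z$, and all other levels with the values they take on input $z$. After $t$ steps, level $d$ holds $C^{\lceil t/d\rceil}(z)$. So the network reaches a fixed point if and only if the orbit of $z$ under $C$ does, and it does so no earlier.

For hardness, let $C$ be the transition function of a polynomial-space machine that always halts. We let $C$ fix accepting configurations and flip an extra bit in rejecting ones. For the other two claims, take the negation of a bit and a binary counter that stops at $2^s-1$.
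\end{proof}

\paragraph{The Layout.}
Let $V=50$. A \emph{gate for $v$} is a gate with threshold $\theta_v$ whose two private sensors watch the ladders of $v'$ and $v''$. Every variable $v$ is represented by the following slots.
\begin{compactitem}
\item There is one ladder, together with its drivers. Each driver has as a port a private gate for $v$ of size $11$.
\item The three stones at the middle of the ladder form a type with bias $-182$. We call them the \emph{keepers}. Their ports are two private shadows.
\item Each mover of these shadows has as a port a private gate for $\bar v$ of size $3$.
\end{compactitem}
Conditions (L1) and (L2) hold. Put ladders and gates in layer $0$. Put $P_k$ and $Q_k$, the two shadows of a ladder, and the two sensors of a gate in layers $1$ and $-1$, one in each. The empty ports can then be assigned so that the layout is layered. It has a constant number of slots and agents per variable.

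Suppose both shadows of a ladder have $q$ movers on the high site. Then $L(0)=2(70-q)$ for the keepers, so their scores at $-4$ and $4$ are $2(n_1-q)+4$ and $2(n_2-q)-2$. Hence,
\begin{equation}\label{eq:keeper}
\text{the keepers are stable if } n_1-q\ge-1\text{ and }n_2-q\le1.
\end{equation}

For a network state $y$, we define a state $X(y)$ of the layout. If $y(v)=1$, the ladder of $v$ is up, its shadows are high, its drivers are low, and all sensors watching it are low. If $y(v)=0$, each of these slots is in the opposite state. Every gate for $v$ is high if $F(y)(v)=1$ and low otherwise.

\begin{lemma}\label{lem:simulate}
If $F(y)=y$, then $X(y)$ is an equilibrium. Otherwise, it is not an equilibrium, and $54$ synchronous steps lead from $X(y)$ to $X(F(y))$ without moving any stone.
\end{lemma}

\begin{proof}
In $X(y)$, all sensors and gates are stable by Lemma~\ref{lem:switches}. We first follow the remaining slots for as long as the gates do not move.

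If $F(y)(v)=y(v)$, then the drivers, shadows, and ladder of $v$ are stable by Lemmas~\ref{lem:ladder} and~\ref{lem:switches}. So are the keepers, since $n_1=n_2=q$. This proves the first claim.

Suppose $y(v)=0$ and $F(y)(v)=1$. The gates for $v$ are high and those for $\bar v$ are low. In step $1$, all drivers of $v$ become low. Each shadow raises one mover per step, starting in step $1$. By Lemma~\ref{lem:ladder}, the ladder starts to move in step $2$ and remains ordered. After step $t$, for $1\le t\le52$, we have
\[
n_1=\min\{t-1,50\},\qquad n_2=\max\{t-2,0\},\qquad q=\min\{t,50\}.
\]
If $y(v)=1$ and $F(y)(v)=0$, the drivers become high in step $1$. In the same way we obtain
\[
n_1=\min\{52-t,50\},\qquad n_2=\max\{51-t,0\},\qquad q=\max\{50-t,0\}.
\]
In both cases~\eqref{eq:keeper} holds at all times, so the keepers stay in place.

Every ladder that changes reaches its new extreme state exactly in step $52$. By Lemma~\ref{lem:switches}, no sensor moves in the first $52$ steps, and no gate moves in the first $53$. This justifies the description above. In step $53$ the sensors adjust to $F(y)$, in step $54$ the gates adjust to $F(F(y))$, and nothing else moves in these two steps. The resulting state is $X(F(y))$.
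\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a network and a state $y$, apply Lemma~\ref{lem:realize} to the layout above with initial state $X(y)$. This yields a system of polynomial size with all bounds in $[1-\eta,1+\eta]$. By Lemma~\ref{lem:simulate}, its synchronous dynamics reach an equilibrium if and only if the network reaches a fixed point, and they take at least as many steps. Lemma~\ref{lem:network} implies hardness and the second statement. For membership in \PSPACE, store each opinion as an index into the list of initial opinions and simulate $\ell^n$ steps.

For the third statement, take a network that never reaches a fixed point. Replace each synchronous step by activating its movers one at a time, and never activate any other agent. We check that each mover still has the same target when it is activated. In the proof of Lemma~\ref{lem:simulate}, a mover never moves in the same step as an agent in one of its ports. For sensors, gates, and drivers, the targets in Lemma~\ref{lem:switches} do not depend on $q$. A shadow moves at most one agent per step. A ladder moves at most two, one changing $n_1$ and one changing $n_2$. By Lemma~\ref{lem:ladder}, neither of these moves disables the other. We obtain an infinite asynchronous sequence in a finite state space, and it contains a cycle.
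\end{proof}

\paragraph{Robustness.}
In this construction, no opinion ever lies on the boundary of a neighborhood. Perturb all initial opinions and all bounds by at most a sufficiently small $\varepsilon>0$. If every element of a multiset changes by at most $\varepsilon$, so does its median. By induction, the perturbed synchronous dynamics have the same neighborhoods as the original ones and stay within distance $\varepsilon$ of them. Thus, convergence fails on an open set of opinions and bounds.

\subsection{Asynchronous Dynamics}

The cycle in Theorem~\ref{thm:main} requires a particular order of activations. We now construct a system that keeps moving under every order. As in a self-timed ring of inverters, each part starts only after the previous one has finished.

\begin{proof}[Proof of Theorem~\ref{thm:async}]
Let $V=26$, so that sensors have size $11$. We freeze all stones and use neither gates nor shadows. A \emph{unit} consists of a ladder, its drivers, and one private sensor for each driver, which serves as its port switch. There are three units, and all sensors of unit $i$ watch the ladder of unit $i-1$ (modulo $3$). We call this ladder the \emph{input} of unit $i$.

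We make one modification. The second port of each driver $Q_k$ is not empty, but has the single site $4$ with two frozen stones. The drive of $Q_k$ becomes $D-10$ on its low site and $D-8$ on its high site. It remains within the range required by~\eqref{eq:switch}, and the third statement of Lemma~\ref{lem:switches} still holds. In addition, $E+2q=D-10$ for every low driver and $E+2q=D$ for every high driver. Hence,
\begin{equation}\label{eq:exact}
\text{a low (high) driver is stable unless its sensor is low (high).}
\end{equation}
Conditions (L1) and (L2) hold, so Lemma~\ref{lem:realize} turns the layout into a HKS.

A unit \emph{rests at $1$} if its ladder is up, its drivers are low, and its sensors are high. It \emph{rests at $0$} if each of these slots is in the opposite state. We call it \emph{triggered} if it rests at $1$ and its input is up, or rests at $0$ and its input is down. By Lemmas~\ref{lem:ladder} and~\ref{lem:switches}, a resting unit that is not triggered is stable.

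Consider a triggered unit that rests at $0$, and suppose its input remains down. Whichever unstable agents are activated, the movers of its sensors go only from low to high. By~\eqref{eq:exact}, a driver starts to move only after its sensor is high. From then on its movers go only from high to low, so $a_k$ and $b_k$ never decrease. By Lemma~\ref{lem:ladder}, mover $k$ of the ladder leaves the bottom only when $a_k=5$, and it reaches the top only when also $b_k=4$. Therefore it never moves down, and the ladder remains ordered.

It follows that when the ladder is up, all drivers are low and all sensors are high, so the unit rests at $1$. Until then, some agent of the unit is unstable. Indeed, if some sensor is not high, it contains an unstable mover. Otherwise, the same holds for any driver that is not low. If all drivers are low, mover $n_2+1$ of the ladder is unstable. Since each agent moves at most twice, the unit rests at $1$ after finitely many steps.

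A triggered unit that rests at $1$ behaves in the same way with the directions reversed. Now $a_k$ and $b_k$ never increase. Mover $k$ leaves the top only when $b_k=0$, reaches the bottom only when also $a_k=0$, and therefore never moves up. As long as the ladder is not down, a mover of a sensor, a mover of a driver, or mover $n_1$ of the ladder is unstable.

Initially, let units $1,2,3$ rest at $0,0,1$. Only unit $2$ is triggered. Until its ladder is up, units $1$ and $3$ are stable, so in particular its input remains down. Afterwards the units rest at $0,1,1$, and only unit $3$ is triggered. This is the initial situation with the units rotated and the values complemented. By induction, every reachable state contains an unstable agent.
\end{proof}

\paragraph{One-Sided Rules.}
Our constructions pass signals through both ends of the neighborhood. Under a \textsf{$k$-large} rule, only the agents on the right can pull an agent upwards or hold it there. This is enough to exclude cycles, by an energy argument of the kind used for threshold networks~\cite{GO}.

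\begin{proposition}
In a \textsf{$k$-large} confidence HKS with arbitrary bounds, every sequence of steps is finite.
\end{proposition}

\begin{proof}
Suppose there is an infinite sequence, and let $z$ be the largest opinion that is entered or left infinitely often. From some time on, no agent enters or leaves an opinion above $z$. Let $s_i$ be the number of agents in $(z,z+r_i]$ after this time, and let $o$ be the current number of agents at $z$.

An agent $i$ that enters $z$ comes from below and does not select the smallest opinion it sees. So at least $k$ of its neighbors have an opinion of at least $z$, which gives $o+s_i\ge k$. An agent $i$ that leaves $z$ moves down, which gives $o+s_i\le k-1$. Consider
\[
\Phi=\binom o2+\sum_{i\text{ at }z}(s_i-k).
\]
If $e$ agents enter and $p$ agents leave in one step, then $\Phi$ increases by at least
\[
(e-p)o+\tfrac12(e-p)(e-p-1)-eo+p(o+1)\;\ge\;p.
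\]
Since $\Phi$ is bounded, $z$ is left only finitely often. It is then also entered only finitely often, a contradiction.
\end{proof}

\section{Conclusion and Future Work}

Whether the median stabilizes a heterogeneous society depends on what the bounds describe. Differences in influence do no harm: synchronous convergence is as fast as in the homogeneous model, although averaging may oscillate forever. Differences in confidence, however small, turn a process that always stops in linear time into one whose convergence is \PSPACE-complete to decide.

Several questions remain open. Theorem~\ref{thm:async} uses agents with very small bounds, and we do not know whether systems with nearly equal bounds are always weakly acyclic. Our reduction uses many different bounds, and it would be interesting to know whether two or three values suffice. For heterogeneous influence, we have not determined the worst-case or average-case convergence time of asynchronous dynamics.

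\end{document}
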